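\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}

\begin{document}
\begin{frontmatter}

\title{Front selection in a chain of pendula with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of coupled pendula leaves its inverted equilibrium by means of a front. When the damping is weak, the chain has no comparison principle, which is the usual tool for locating such fronts. We prove that, for every coupling and every damping, including zero, an open and dense set of steep initial conditions of any size and sign converges to one traveling wave. The front has the linear speed, its position is $ct-\frac{3}{2\lambda}\ln t+\mathrm{const}$, and the convergence has an algebraic rate. The remaining initial conditions lag further behind. The proof rests on a Lyapunov functional for the difference of two solutions, from which we obtain an effective continuous equation with a controlled error.
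\end{abstract}

\end{frontmatter}

\section{Introduction}

An extended system prepared in an unstable state does not abandon it everywhere at once. A localized disturbance grows, saturates, and spreads behind a front. This happens in populations, chemical reactions, fluids, and arrays of oscillators \cite{vS}. The front is called pulled when its speed is fixed by the linear dynamics of its tail.

In a continuous medium the reference model is the Fisher--Kolmogorov--Petrovsky--Piskunov (FKPP) equation. Bramson showed that its steep solutions converge to the slowest traveling wave, with a delay $\frac{3}{2\lambda}\ln t$, where $\lambda$ is the steepness of the tail \cite{Bramson}. The delay arises because the nonlinearity acts on the tail as an absorbing wall. This picture was developed formally in \cite{EvS}, extended formally to lattices in \cite{EvSP}, and turned into proofs in \cite{HNRR,NRR}.

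For discrete media, Alfaro-Bittner, Clerc, Garc\'ia-\~Nustes and Rojas \cite{ACGR} computed the mean front speed of the discrete FKPP equation and of the damped Frenkel--Kontorova chain from an ansatz for the tail. They also observed numerically that all parts of the front oscillate with a common frequency. Their later work on the chain describes pulsating and non-monotone fronts \cite{EPL,ND}. The FKPP lattice now has a rigorous theory. Traveling waves exist \cite{ZHH}, and the logarithmic delay is known up to a bounded error on $\mathbb Z$ \cite{Graham,BFRZ}, along the axes of $\mathbb Z^d$ \cite{Hu}, and on trees \cite{trees}. All these equations are of first order in time and preserve the order of solutions.

Inertia removes this property. The chain preserves an order when it is overdamped \cite{BM}, and traveling waves have been constructed in that regime \cite{FGW}. For the continuous damped wave equation, Gallay and Raugel proved local stability of FKPP fronts, and global stability where a maximum principle holds \cite{GR1,GR2}. Without a comparison principle, Avery and Scheel proved selection of pulled fronts in parabolic equations, under spectral hypotheses and for data close to a truncated front \cite{AS}; see \cite{AHS} for a review. We know of no proof, even of the speed, for the underdamped chain.

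Our purpose is to determine the speed, position and shape of the front in the chain for all values of the parameters. We assume neither smallness nor positivity of the data, and neither existence nor stability of a traveling wave. The absorbing wall and the matching of a front to a diffusive tail are taken from \cite{EvS,HNRR,NRR}. Weighted energies of the type used below are classical for damped waves \cite{GR1}. The new point is that one such energy contracts the difference of \emph{any} two solutions of the chain, at any damping, and that this can replace the comparison principle.

\section{Chain of pendula with arbitrary damping}

We consider the Frenkel--Kontorova chain
\[
\ddot\theta_n=-\omega^2\sin\theta_n-\mu\dot\theta_n+\kappa\Delta\theta_n,\qquad n\in\mathbb Z,
\]
with $\omega>0$, $\mu\ge0$ and $\kappa=1/dx^2>0$. We write
\[
\nabla f_n=f_{n+1}-f_n,\quad \nabla_0f_n=\tfrac12(f_{n+1}-f_{n-1}),\quad \Delta f_n=f_{n+1}-2f_n+f_{n-1},
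\]
and use the same symbols for unit differences of functions on $\mathbb R$. The norm $\|\cdot\|$ is that of $\ell^2$ or $L^2$. The deviation $u_n=\pi-\theta_n$ from the inverted state obeys
\begin{equation}\label{chain}
\ddot u_n+\mu\dot u_n=\kappa\Delta u_n+\omega^2\sin u_n .
\end{equation}

\subsection{The linear speed}

A small tail $e^{\Omega t-\nu n}$ grows at the rate
\[
\Omega(\nu)=-\frac\mu2+\sqrt{\frac{\mu^2}4+\omega^2+4\kappa\sinh^2\frac\nu2}.
\]
This function is strictly convex, positive at $0$, and superlinear. Hence
\[
c=\min_{\nu>0}\Omega(\nu)/\nu
\]
is attained at a single point $\lambda$, where $\Omega'(\lambda)=c$. This is the speed predicted in \cite{ACGR}, in sites per unit time. (The explicit root printed there has $\mu$ where its dispersion relation gives $\mu/2$.) Set
\[
\zeta=c\lambda+\frac\mu2,\qquad B=\kappa\cosh\lambda,\qquad D=\frac{B-c^2}{2\zeta}.
\]
The relations $\Omega(\lambda)=c\lambda$ and $\Omega'(\lambda)=c$ become
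\begin{equation}\label{disp}
\zeta^2=\frac{\mu^2}4+\omega^2+2\kappa(\cosh\lambda-1),\qquad \zeta c=\kappa\sinh\lambda .
\end{equation}
Since $2\cosh\lambda>\cosh\lambda+1$, they imply
\begin{equation}\label{key}
(\zeta^2-\omega^2)B\ \ge\ 2\kappa^2\cosh\lambda\,(\cosh\lambda-1)\ >\ \zeta^2c^2 .
\end{equation}
In particular $D>0$. Inequality (\ref{key}) is the reason why no condition on the damping is needed.

\subsection{Propagation of the selected front}

Initial conditions $(u,\dot u)$ are taken in the Banach space $\X$ with norm
\[
\sup_n(|u_n|+|\dot u_n|)+\sum_{n\ge0}(1+n)^2e^{\lambda n}(|u_n|+|\dot u_n|).
\]
It contains all bounded data that vanish for large $n$. Equation (\ref{chain}) is globally Lipschitz on $\X$, so its solutions are global and depend continuously on the data.

\begin{theorem}
Let $\omega,\kappa>0$ and $\mu\ge0$. There are a continuous odd functional $a:\X\to\mathbb R$, a constant $b$, and a smooth profile $\Phi$ with
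\begin{equation}\label{tw}
\begin{gathered}
c^2\Phi''-\mu c\Phi'=\kappa\Delta\Phi+\omega^2\sin\Phi,\\
\Phi(y)=(y+b+o(1))e^{-\lambda y}\quad(y\to+\infty),
\end{gathered}
\end{equation}
such that the following statements hold.

(i) If the initial condition has $a\ne0$, put
\begin{equation}\label{X}
X(t)=ct-\frac3{2\lambda}\ln t+\frac1\lambda\ln|a|.
\end{equation}
Then there is $C$ such that, for all $n\in\mathbb Z$ and $t\ge1$,
\begin{equation}\label{main}
\big|u_n(t)-\operatorname{sgn}(a)\,\Phi(n-X(t))\big|\le C\,t^{-1/17}\big(1+e^{-\lambda(n-X(t))}\big).
\end{equation}
If $a=0$, the same holds with $\Phi$ replaced by $0$ and the last term of (\ref{X}) omitted.

(ii) The set $\{a\ne0\}$ is open and dense in $\X$. For finitely supported data $\varphi=(\varphi^0,\varphi^1)$ put $m(\varphi)=\sum_ne^{\lambda n}[\varphi^1_n+(c\lambda+\mu)\varphi^0_n]$. Then
\begin{equation}\label{small}
a(\varepsilon\varphi)=\frac{m(\varphi)+o(1)}{4\sqrt\pi\,\zeta D^{3/2}\lambda}\;\varepsilon\ln\frac1\varepsilon\qquad(\varepsilon\to0^+).
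\end{equation}

(iii) If $\mu>0$, then $\Phi(-\infty)$ exists and is an odd multiple of $\pi$, and $\mu c\int\Phi'^2=2\omega^2$. If $\mu=0$, then $\Phi$ does not tend to an odd multiple of $\pi$.
\end{theorem}

Thus the convergence is uniform on $n\ge X(t)-(18\lambda)^{-1}\ln t$. When $a\neq0$ and $\mu>0$, the last pendulum that has fallen by $\pi/2$ is at $X(t)+O(1)$. By (\ref{small}), a sufficiently small tilt of a single pendulum always has $a\ne0$.

The exceptional set cannot be removed. Since $a$ is odd and continuous, every two-dimensional subspace of $\X$ contains nonzero data with $a=0$, and by (i) these fall behind every trajectory (\ref{X}).

Section \ref{edge} constructs $a$ and proves (ii). Section \ref{eff} constructs $\Phi$ and proves (i) and (iii).

\section{The leading edge of the chain}\label{edge}

Put $x=n-ct$ and $v_n=e^{\lambda x}u_n$. By (\ref{disp}), Eq.~(\ref{chain}) becomes
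\begin{equation}\label{veq}
\mathcal Lv:=\ddot v+2\zeta(\dot v+c\nabla_0v)-B\Delta v=g(x,v),
\end{equation}
where $g(x,v)=\omega^2[e^{\lambda x}\sin(e^{-\lambda x}v)-v]$. Let $d=v-\tilde v$ be the difference of two solutions. The choice $\tilde v=0$ is allowed. Then
\begin{equation}\label{deq}
\mathcal Ld=-Wd,\qquad W=\omega^2\int_0^1\big[1-\cos(\tilde u+\xi(u-\tilde u))\big]d\xi ,
\end{equation}
and $0\le W\le\min\{2\omega^2,\ \omega^2(u^2+\tilde u^2)\}$. Throughout this section, constants are uniform for data in a bounded subset of $\X$.

\subsection{A Lyapunov functional for any damping}

Define
\[
\F[d]=\tfrac12\|\dot d+\zeta d\|^2+\tfrac12\zeta^2\|d\|^2+\tfrac12B\|\nabla d\|^2,\qquad \eta_d=\F[d]^{1/2}.
\]
The quantity $\eta_d$ is a norm, equivalent to $\|d\|+\|\dot d\|$.

\begin{lemma}\label{L1}
There is $\gamma>0$ such that, if $\mathcal Ld=-Wd$ and $0\le W\le2\omega^2$, then
\begin{equation}\label{lyap}
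\frac{d\F}{dt}\le-\gamma\big(\|\dot d\|^2+\|\nabla d\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the equation by $\dot d+\zeta d$ and summing gives
\[
-\frac{d\F}{dt}=\zeta\|\dot d\|^2+2\zeta c\langle\nabla_0d,\dot d\rangle+\zeta B\|\nabla d\|^2+\langle Wd,\dot d+\zeta d\rangle .
\]
At each site, $Wd(\dot d+\zeta d)\ge-W\dot d^2/4\zeta\ge-\omega^2\dot d^2/2\zeta$. Also $\|\nabla_0d\|\le\|\nabla d\|$. The right side is therefore at least
\begin{equation}\label{form}
\Big(\zeta-\frac{\omega^2}{2\zeta}\Big)\|\dot d\|^2-2\zeta c\|\dot d\|\|\nabla d\|+\zeta B\|\nabla d\|^2 .
\end{equation}
This quadratic form is positive definite by (\ref{key}).
\end{proof}

In particular $|v_n|\le C$. Behind the front the pendula may rotate, but a crude bound suffices there. For $T\ge1$ and any site $n_0$, let
\[
H=\sum_ne^{-|n-n_0|/T}\big(\dot u_n^2+\kappa(\nabla u_n)^2\big).
\]
Since the sine is bounded, summation by parts gives $\dot H\le CH/T+C(TH)^{1/2}$. As $H(0)\le CT$, we get $H\le CT^3$ for $t\le T$. Hence $|u_n(t)|\le C(1+t)^3$, and
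\begin{equation}\label{tails}
|d_n|\le C\min\{1,(1+t)^3e^{\lambda x}\},\qquad W_n\le Ce^{-2\lambda x}.
\end{equation}

We introduce a parameter $\tau\ge2$, equal to $2$ unless otherwise stated. The notation $P\lesssim Q$ means $P\le C\ln^p(t+\tau)\,Q$, with $C$ and $p$ independent of $t$ and $\tau$. Here $t$ is the largest finite time in the formula. The nonlinear term and the left part of the solution are measured by
\[
G_d(t)=\sum_n(1+|x|)^2|W_nd_n|+\sum_{x\le0}|d_n| .
\]
Let $\Lambda=K\ln(t+\tau)$ with $K$ a large constant. By (\ref{tails}), the sites with $|x|\ge\Lambda$ contribute at most $C(t+\tau)^{-10}$. For $|x|\le\Lambda$, summing $\nabla d$ from $x\approx-\Lambda$ gives $|d_n|\le C\Lambda^{1/2}\|\nabla d\|+C(t+\tau)^{-10}$. Thus $G_d\lesssim\|\nabla d\|+(t+\tau)^{-10}$. The Cauchy--Schwarz inequality and (\ref{lyap}) yield
\begin{equation}\label{G}
\int_s^tG_d\lesssim(t-s)^{1/2}\big(\eta_d(s)^2-\eta_d(t)^2\big)^{1/2}+(s+\tau)^{-9}.
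\end{equation}

\subsection{Linear dynamics of the tail}

The moments
\[
M_0[d]=\sum_n(\dot d_n+2\zeta d_n),\qquad M_1[d]=\sum_n\big[x(\dot d_n+2\zeta d_n)+cd_n\big]
\]
satisfy, by (\ref{deq}),
\begin{equation}\label{mom}
\dot M_0=-\sum_nW_nd_n,\qquad \dot M_1=-\sum_nxW_nd_n .
\end{equation}

We call $z$ free if $\mathcal Lz=0$. Its transform $\hat z(k)=\sum_nz_ne^{-ikn}$ has the exponents $\sigma$ and $-2\zeta-\sigma$. Near $k=0$,
\begin{align*}
\sigma(k)&=-\zeta+\sqrt{\zeta^2-2i\zeta c\sin k-2B(1-\cos k)}\\
&=-ick-Dk^2+i\sigma_3k^3+O(k^4),
\end{align*}
with $\sigma_3$ real. Lemma \ref{L1} with $W=0$ holds mode by mode. It shows that the modes with $k_0\le|k|\le\pi$ decay exponentially, uniformly in $k$, for any $k_0>0$.

Let $z$ start at time $s$ from displacement $\alpha$ and velocity $\beta$ at the single site $n_0$, with $|\alpha|+|\beta|\le1$. Put $y=n_0-cs$ and $r=t-s$. For $|k|\le k_0$, with $k_0$ small,
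\begin{equation}\label{free}
\hat z(k,t)=e^{-ikn_0}\,\frac{\beta+(2\zeta+\sigma)\alpha}{2(\zeta+\sigma)}\,e^{\sigma r}
\end{equation}
up to a term that is exponentially small in $r$.

To exploit the smallness of $d$ on the left, we use its antisymmetric part
\[
(\A_td)_j=d_{\lfloor ct\rfloor+j}-d_{\lfloor ct\rfloor-j},\qquad j\ge1 .
\]
It satisfies $\|d\|\le\|\A_td\|+2G_d$. Its sine series $\sum_j(\A_td)_j\sin kj$ equals $-\operatorname{Im}(e^{ik\lfloor ct\rfloor}\hat d)$. With $\vartheta=ct-\lfloor ct\rfloor$, formula (\ref{free}) gives
\begin{align*}
e^{ik\lfloor ct\rfloor}\hat z&=\frac{M_0(1+ick/\zeta)-ick\alpha+O(k^2)}{2\zeta}\;e^{-ik(\vartheta+y)}\,e^{(\sigma+ick)r},
\end{align*}
again up to an exponentially small term. Here $M_0=\beta+2\zeta\alpha$ and $M_1=yM_0+c\alpha$ are the moments of $z$. The imaginary part is $O((1+|y|)|k|e^{-Dk^2r/2})$. By Parseval's identity,
\begin{equation}\label{odd1}
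\|\A_tz\|\le C(1+|y|)(1+r)^{-3/4}.
\end{equation}
Expanding one order further, the sine series of $\A_tz$ is
\begin{equation}\label{odd2}
\frac{e^{-Dk^2r}}{2\zeta}\Big[M_1k+M_0\big((\vartheta-c/\zeta)k-\sigma_3k^3r\big)\Big]
\end{equation}
with a remainder $O((1+|y|)^2k^2e^{-Dk^2r/2})$. Including the damped modes, the $L^2(-\pi,\pi)$ norm of the error is at most $C(1+|y|)^2(1+r)^{-5/4}$.

\subsection{Decay of the leading edge}

Let $T\ge1$ and $0\le s\le T$. Let $z$ be the free solution that has the same data as $d$ at time $s$. Duhamel's formula and (\ref{odd1}) give
\[
\|\A_td\|\le\|\A_tz\|+C\int_s^t(1+t-t')^{-3/4}G_d(t')\,dt' .
\]
Since $\eta_d$ is nonincreasing, $\eta_d(2T)$ is at most the average of $C(\|\A_td\|+G_d+\|\dot d\|)$ over $[T,2T]$. We bound the average of $\|\dot d\|$ by (\ref{lyap}) and obtain
\begin{equation}\label{avg}
\eta_d(2T)\le C\sup_{T\le t\le2T}\|\A_tz\|+CT^{-3/4}\int_s^{2T}G_d+CT^{-1/2}\eta_d(T).
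\end{equation}

\begin{lemma}\label{L2}
Let $J=\tau^{-8}+\sum_n(1+|n|)(|d_n(0)|+|\dot d_n(0)|)$. Then
\[
\eta_d(t)\lesssim J(1+t)^{-3/4},\qquad \int_t^\infty G_d\lesssim J(1+t)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $\eta_d\lesssim J(1+t)^{-q}$ with $0\le q\le1/2$. This holds for $q=0$ by Lemma \ref{L1}. Summing (\ref{G}) over $[0,1]$ and over dyadic intervals gives $\int_0^{2T}G_d\lesssim JT^{1/2-q}$. Take $s=0$ in (\ref{avg}). Its first term is at most $CJT^{-3/4}$ by (\ref{odd1}), so $\eta_d(2T)\lesssim JT^{-q-1/4}$. Three steps give the first bound. The second follows from (\ref{G}) on dyadic intervals.
\end{proof}

\subsection{Theoretical description of the amplitude}

By (\ref{mom}) and Lemma \ref{L2}, the moments of $v$ have limits $M_0^\infty$ and $M_1^\infty$, which they approach with an error $\lesssim t^{-1/4}$. We define
\begin{equation}\label{a}
a=\frac{M_1^\infty}{4\sqrt\pi\,\zeta D^{3/2}} .
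\end{equation}
This functional is odd. It is continuous, being a limit of continuous functionals that is uniform on bounded sets. Hence $\{a\neq0\}$ is open.

The limit $M_0^\infty$ vanishes. Indeed, put $k=\xi/\sqrt t$. By Duhamel's formula, (\ref{free}) and dominated convergence, $e^{ikct}\hat v(k,t)\to M_0^\infty e^{-D\xi^2}/2\zeta$ for each $\xi$. If $M_0^\infty\ne0$, Fatou's lemma gives $\liminf t^{1/4}\|v\|>0$, which contradicts Lemma \ref{L2}. A related identity for an FKPP model appears in \cite{BBD}.

To complete the proof of (ii), fix any initial condition and a finitely supported $\varphi$. Add the perturbation
\[
\epsilon\,e^{-\lambda N}\varphi_{n-N},\qquad N^{-4}\le\epsilon\le N^{-3},
\]
whose norm in $\X$ is $O(1/N)$. Let $d$ be the difference of the two solutions, and take $\tau=N$. At time zero,
\[
\eta_d\le C\epsilon,\qquad J\le C\epsilon N,\qquad M_1[d]=\epsilon\big(Nm(\varphi)+O(1)\big).
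\]
Lemmas \ref{L1} and \ref{L2} give $\eta_d\lesssim\epsilon\min\{1,N(1+t)^{-3/4}\}$. We sum (\ref{G}) over dyadic intervals. The largest terms occur at $t\approx N^{4/3}$, and
\[
\int_0^\infty G_d\le C\epsilon N^{2/3}\ln^pN=o(\epsilon N).
\]
By (\ref{mom}), the perturbation therefore changes $M_1^\infty$ by
\begin{equation}\label{kick}
\epsilon N\big(m(\varphi)+o(1)\big),\qquad N\to\infty .
\end{equation}
Choosing $m(\varphi)\ne0$ shows that $\{a\ne0\}$ is dense.

Translating the data by $N$ sites turns $M_1$ into $e^{\lambda N}(M_1+NM_0)$. Since $M_0^\infty=0$, it multiplies $a$ by $e^{\lambda N}$. Given a small $\varepsilon$, let $N$ be the largest integer with $\epsilon:=\varepsilon e^{\lambda N}\le N^{-3}$. Then $\epsilon\ge N^{-4}$ and $N\sim\lambda^{-1}\ln(1/\varepsilon)$. Formula (\ref{kick}), applied to the zero solution, gives (\ref{small}). For the continuous FKPP equation, an analogous small-data law is proved in \cite{MRR}.

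\subsection{Periodicity and shape of the tail}

A traveling wave of speed $c$ is invariant under the shift $Sv_n(t)=v_{n+1}(t+1/c)$. We now show that every solution is nearly invariant. Since $Sv$ also solves (\ref{veq}), the preceding estimates apply to $w=Sv-v$.

\begin{lemma}\label{L3}
For large $t$,
\begin{equation}\label{per}
\eta_w(t)\lesssim t^{-7/4},
\end{equation}
\begin{equation}\label{slope}
\Big(\sum_{t^{1/4}\le x\le3t^{3/8}}\big|v_n(t)-a\,x\,t^{-3/2}\big|^2\Big)^{1/2}\lesssim t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta_v(t+1/c)=\eta_{Sv}(t)$. The triangle inequality then gives $\eta_v(t)^2-\eta_v(t+1/c)^2\le2\eta_v(t)\eta_w(t)$. By (\ref{G}) and Lemma \ref{L2},
\begin{equation}\label{unit}
\int_t^{t+1/c}G_v\lesssim t^{-3/8}\eta_w(t)^{1/2}+t^{-9}.
\end{equation}

Apply (\ref{avg}) to $w$ with $s=T/2$. Let $z^0$ and $z^1$ be the free solutions with the data of $v$ at times $s$ and $s+1/c$. The free solution in (\ref{avg}) is
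\[
z=Sz^1-z^0=(Sz^0-z^0)+S(z^1-z^0).
\]
On the mode (\ref{free}), the operator $S-1$ acts as $e^{ik+\sigma/c}-1=O(k^2)$. Hence, for $t\ge T$,
\[
\|Sz^0-z^0\|\le CT^{-1}\eta_v(s)\lesssim T^{-7/4}.
\]
Next, $z^1-z^0$ is the Duhamel integral of $g$ over $[s,s+1/c]$, and $\A_tS=\A_{t+1/c}$. By (\ref{odd1}) and (\ref{unit}),
\[
\|\A_tS(z^1-z^0)\|\lesssim T^{-9/8}\eta_w(s)^{1/2}+T^{-9}\lesssim T^{-2}+T^{-1/4}\eta_w(s).
\]
Finally, (\ref{G}) gives $\int_s^{2T}G_w\lesssim T^{1/2}\eta_w(s)+T^{-9}$. Altogether,
\[
\eta_w(2T)\lesssim T^{-7/4}+T^{-1/4}\eta_w(T/2).
\]
Starting from $\eta_w\lesssim t^{-3/4}$, four steps prove (\ref{per}). Then (\ref{unit}) gives $\int_t^{t+1/c}G_v\lesssim t^{-5/4}$.

For (\ref{slope}), write $v(t)$ by Duhamel's formula from time zero. By (\ref{odd1}), the sources at times $s\ge t/2$ contribute $\lesssim t^{1/4}t^{-5/4}=t^{-1}$ to $\|\A_tv\|$. For the initial data and the earlier sources we use (\ref{odd2}). The remainders add up to $O(t^{-5/4})$. Replacing $r=t-s$ by $t$ costs
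\[
Ct^{-7/4}\int_0^{t/2}s\,G_v(s)\,ds\lesssim t^{-1}.
\]
By (\ref{mom}), the moments of these sources add up to those of $v$ at time $t/2$. Replacing them by $M_0^\infty=0$ and $M_1^\infty$ costs $\lesssim t^{-3/4}t^{-1/4}$.

The sine series of $\A_tv$ is thus $M_1^\infty ke^{-Dk^2t}/2\zeta$, with an $L^2$ error $\lesssim t^{-1}$. Inverting it and using (\ref{a}),
\[
\big\|(\A_tv)_j-a\,j\,t^{-3/2}e^{-j^2/4Dt}\big\|\lesssim t^{-1}.
\]
In the range of (\ref{slope}), the reflected values $v_{\lfloor ct\rfloor-j}$ are smaller than any power of $t$, by (\ref{tails}). Replacing $j$ by $x$ and the Gaussian by $1$ costs $O(t^{-19/16})$.
\end{proof}

\section{Effective continuous equation: profile and position of the front}\label{eff}

\subsection{Interpolation of the chain}

Take a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_j\chi(\cdot+j)=1$. For large $T$ define
\[
V^T(y)=\sum_n\chi_n(y)\,v_n\Big(\frac{n-y}c\Big),\qquad \chi_n(y)=\chi(n-y-cT).
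\]
Only times within $1/c$ of $T$ enter. Moreover $V^T\in H^2(\mathbb R)$, and $V^T(n-cT)=v_n(T)$. Let
\[
\mathcal P=c^2\partial_y^2+2\zeta c(\nabla_0-\partial_y)-B\Delta .
\]
Since $\chi_{n\pm1}(y\pm1)=\chi_n(y)$, the difference operators pass exactly through the sum. At each $y$, at most two consecutive terms are present, and their values of $v$ differ by a value of $w$. The terms with derivatives of $\chi$ are therefore bounded by $C(|w|+|\dot w|)$. The same holds for the error made in interchanging the sum with the Lipschitz function $g(y,\cdot)$. Changing variables from $y$ to $t$ and using (\ref{per}), we find
\[
\|\mathcal PV^T-g(y,V^T)\|\le C\eta_w(T-1/c)\lesssim T^{-7/4}.
\]

We now center this function at the expected position. Set
\[
U^T(y)=a^{-1}T^{3/2}\,V^T\big(y+X(T)-cT\big).
\]
If $a=0$, omit the factor $a^{-1}$ and the last term of $X$. Let $\iota=1$ if $a\ne0$, and $\iota=0$ otherwise. The equation is unchanged, because $g$ is odd in its second argument and $e^{\lambda s}g(y-s,e^{-\lambda s}U)=g(y,U)$. With (\ref{tails}) and (\ref{slope}), we obtain
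\begin{gather}
\|\mathcal PU^T-g(y,U^T)\|\lesssim T^{-1/4},\label{P1}\\
|U^T(y)|\le CT^3\min\{1,e^{\lambda y}\},\label{P2}\\
\|U^T-\iota y\|_{L^2(T^{1/3},\,2T^{3/8})}\lesssim T^{1/2}.\label{P3}
\end{gather}
From here on, constants may depend on the solution.

We need two properties of $\mathcal P$. First, if $\phi\in H^2$ and $0\le W\le2\omega^2$, then
\begin{equation}\label{coer}
\langle(\mathcal P+W)\phi,\ \zeta\phi-c\phi'\rangle\ge\gamma c^2\|\phi'\|^2 .
\end{equation}
Indeed, integration by parts bounds the left side from below by the form (\ref{form}), with $d=\phi$ and $\dot d=-c\phi'$.

Second, by Taylor's formula, $\mathcal P\phi$ is the convolution of $\phi''$ with a finite measure supported in $[-1,1]$. The symbol of $\mathcal P$ is $k^2Q(k)$, where
\[
k^2Q(k)=-c^2k^2+2i\zeta c(\sin k-k)+2B(1-\cos k).
\]
The function $Q$ is entire, and $Q(0)=B-c^2>0$. Its imaginary part is nonzero for real $k\ne0$. It tends to $-c^2$ at infinity in horizontal strips. So $1/Q$ is bounded and analytic in a strip $|\operatorname{Im}k|\le\nu$ with $0<\nu<\lambda$. As a Fourier multiplier, it is bounded on $L^2$ and on $L^2(e^{2\nu y}dy)$.

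\subsection{Convergence of the profile and front position}

Let $\Lambda=K\ln T$ with $K$ large, and $R=\Lambda^2$.

\begin{lemma}\label{L4}
Let $U^T$ and $\tilde U^{T'}$ come from two solutions, possibly equal, with the same $\iota$. Let $T\le T'\le2T$. Then
\[
\sup_{\Lambda\le y\le3R}|(U^T)'-\iota|\lesssim T^{-1/16},\qquad \sup_{y\le R}|U^T-\tilde U^{T'}|\lesssim T^{-1/16}.
\]
\end{lemma}

\begin{proof}
Let $U$ be either function. Then $-U''$ is the image under $1/Q$ of $g(y,U)$ plus the error in (\ref{P1}). By (\ref{P2}) and the bound $|g|\le C\min\{|U|,e^{-2\lambda y}|U|^3\}$, we have $\|e^{\nu y}g\|\le CT^9$. Hence
\begin{equation}\label{curv}
\|U''\|_{L^2(\Lambda,\infty)}\lesssim T^{-1/4}+T^9e^{-\nu\Lambda}\lesssim T^{-1/4}.
\end{equation}
Put $L=T^{3/8}$. By (\ref{curv}), $U$ differs from its tangent line at $\Lambda$ by $\lesssim T^{-1/4}L^2=T^{1/2}$ in $L^2(L,2L)$. An affine function of slope $\beta$ has norm at least $|\beta|L^{3/2}/\sqrt{12}$ on that interval. Comparing with (\ref{P3}) gives
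\[
|U'(\Lambda)-\iota|\lesssim T^{1/2}L^{-3/2}=T^{-1/16}.
\]
With (\ref{curv}), this proves the first bound for both functions.

Now let $d=U^T-\tilde U^{T'}$ and $\alpha=d(\Lambda)$. Then $\|(\mathcal P+W)d\|\lesssim T^{-1/4}$, where $0\le W\le\min\{2\omega^2,CT^6e^{-2\lambda y}\}$. The first bound gives $|d'|+|d-\alpha|\lesssim T^{-1/16}$ on $[\Lambda,3R]$.

Let $\psi$ be a smooth cutoff, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\phi(y)=\psi(y/R)d(y)$ and $F=(\mathcal P+W)\phi$. For $y\le R-1$ we have $F=(\mathcal P+W)d$. For $y\ge R-1$, the term $W\phi$ is smaller than any power of $T$, and $\mathcal P\phi$ is controlled by $\phi''$ on $[R-2,2R]$. In $\phi''$, the only term that is not already known to be small is $\alpha R^{-2}\psi''(y/R)$. Therefore
\[
\|F\|\le C|\alpha|R^{-3/2}+\delta,\qquad \delta\lesssim T^{-1/16}.
\]
Poincar\'e's inequality on $[-\Lambda,2R]$, with (\ref{P2}) for $y\le-\Lambda$, gives $\|\phi\|\le CR\|\phi'\|+CT^{-1}$. Inserting this in (\ref{coer}) yields
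\[
\|\phi'\|\le CR\|F\|+CT^{-1}\le C|\alpha|\Lambda^{-1}+CR\delta+CT^{-1}.
\]
On the other hand, $|\alpha|\le|d(-\Lambda)|+(2\Lambda)^{1/2}\|\phi'\|$. Combining the two inequalities, $|\alpha|$ appears on the right with the factor $C\Lambda^{-1/2}$, which is less than $1/2$ for large $T$. Thus $|\alpha|+\|\phi'\|\lesssim T^{-1/16}$. This bounds $d$ on $[-\Lambda,R]$, and (\ref{P2}) bounds it for $y\le-\Lambda$.
\end{proof}

Suppose that $a\ne0$; such data exist by (ii). Applying Lemma \ref{L4} at the times $T,2T,4T,\dots$, we see that $U^T$ converges to a limit $U$, with
\begin{equation}\label{conv}
\sup_{y\le R}|U^T-U|\le CT^{-1/17}.
\end{equation}
Applying the lemma to two different solutions shows that $U$ does not depend on the initial condition. The limit is bounded for $y\le0$. By (\ref{P1}) it solves $\mathcal PU=g(y,U)$ in the sense of distributions, so it is smooth.

For large $y$, choose $T$ with $\Lambda=y$. The first bound of Lemma \ref{L4} and (\ref{conv}) give
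\[
|U(y+s)-U(y)-s|\le Ce^{-y/(17K)},\qquad 0\le s\le1 .
\]
Hence $U(y)-y$ has a limit $b$, and $\Phi=e^{-\lambda y}U$ satisfies (\ref{tw}).

At the points $y=n-X(T)$ we have $U^T(y)=\operatorname{sgn}(a)e^{\lambda y}u_n(T)$. So (\ref{conv}) gives (\ref{main}) for $y\le R$. For $y\ge R$, both $u_n$ and $\Phi$ are $O(1/T)$, by (\ref{P2}) and (\ref{tw}). Bounded times are covered by enlarging $C$. If $a=0$, we apply Lemma \ref{L4} with the zero solution and conclude in the same way. This proves (i).

\subsection{The state left behind the front}

So far we only know that $e^{\lambda y}\Phi$ is bounded on the left. To improve this, consider the operator $c^2\partial_y^2-\mu c\partial_y-\kappa\Delta$. It multiplies $e^{-\nu y}$ by
\[
p(\nu)=c^2\nu^2+\mu c\nu-2\kappa(\cosh\nu-1).
\]
Let $0<\rho\le\lambda$. The ratio $p(\rho)/\rho^2$ decreases and $p(\lambda)=\omega^2$, so $p(\rho)>0$. By convexity and (\ref{disp}),
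\[
2\kappa\sinh\rho\le2\zeta c\rho/\lambda\le2c^2\rho+\mu c .
\]
Consequently, for $k\ne0$,
\[
\operatorname{Im}p(\rho+ik)=k(2c^2\rho+\mu c)-2\kappa\sinh\rho\sin k\ne0 .
\]
Since $|p|\sim c^2k^2$ for large $k$, there is $\lambda_1>\lambda$ such that $p$ has no zeros in $0<\operatorname{Re}\nu\le\lambda_1$.

Inverting $p$ on a vertical line of this strip gives a fundamental solution $\Gamma$. It is independent of the line and satisfies $|\Gamma(y)|\le C_\rho e^{-\rho y}$ for all $0<\rho\le\lambda_1$. Thus $e^{\lambda y}\Gamma$ decays exponentially at both ends, while $e^{\lambda y}\Phi$ grows at most linearly. We may therefore convolve (\ref{tw}) with $\Gamma$, which gives $\Phi=\omega^2\,\Gamma*\sin\Phi$. For $0<\rho<\lambda$ we have $e^{\rho y}\sin\Phi\in L^2$, and hence $e^{\rho y}\Phi\in H^2$.

Put $\Psi=e^{\rho y}\Phi'$. Because $\Delta\Phi=\int_0^1[\Phi'(y+s)-\Phi'(y-s)]ds$,
\[
\int e^{2\rho y}\Phi'\Delta\Phi\,dy=-2\int_0^1\sinh(\rho s)\,\langle\Psi,\Psi(\cdot+s)\rangle\,ds=O(\rho)\|\Psi\|^2 .
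\]
Multiplying (\ref{tw}) by $e^{2\rho y}\Phi'$ and integrating gives the energy balance
\begin{equation}\label{bal}
\big(\mu c+O(\rho)\big)\|\Psi\|^2=2\rho\,\omega^2\int e^{2\rho y}(1-\cos\Phi)\,dy .
\end{equation}
The right side is at most $2\omega^2+O(\rho)$.

Let $\mu>0$. Letting $\rho\to0$ shows that $\Phi'\in L^2$. Then $\Delta\Phi$ is bounded and tends to $0$ at $-\infty$. By (\ref{tw}), $\Phi''$ is the sum of a square integrable function and a bounded one. So $\Phi'$ is uniformly continuous and tends to $0$. Averaging (\ref{tw}) over unit intervals gives $\sin\Phi\to0$, and therefore $\Phi(-\infty)=j\pi$ for an integer $j$. The limit of (\ref{bal}) is
\[
\mu c\int\Phi'^2=\omega^2(1-\cos j\pi).
\]
The left side is positive, so $j$ is odd.

Let $\mu=0$, and suppose that $\Phi$ tends to an odd multiple of $\pi$. Then (\ref{tw}) gives $\Phi''\to0$, hence $\Phi'\to0$, and so $\rho\|\Psi\|^2\to0$ as $\rho\to0$. The right side of (\ref{bal}) tends to $2\omega^2$, which is a contradiction. This proves (iii) and completes the proof of the theorem.

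\section{Conclusions and remarks}

We have shown that generic steep disturbances of the inverted Frenkel--Kontorova chain select one traveling wave, up to sign and translation, at every coupling and damping. This establishes the speed predicted in \cite{ACGR}, and adds the logarithmic delay, the limiting shift, and a rate of convergence. For $\mu>0$ the wave leaves the pendula hanging at rest. For $\mu=0$ it cannot do so.

The result also accounts for the common frequency observed in \cite{ACGR}. By (\ref{main}), the configuration near the front is reproduced one site further whenever $X(t)$ increases by one. Asymptotically, any oscillation seen at a fixed level of the front therefore repeats after the time $1/c$, whichever level is followed.

Some questions remain open. When $a=0$ we have only an upper bound for the position. We also have no general test for deciding whether a given large initial condition has $a\ne0$. Consider the step $u_n=\pi$ for $n\le0$, $u_n=0$ for $n>0$, released from rest. If $\mu^2\ge4(\omega^2+2\kappa)$, the chain is cooperative in the variables $u$ and $u+2\dot u/\mu$ \cite{BM}. Comparison with a small tilt, together with (\ref{small}) and (\ref{slope}), then gives $a>0$. At weaker damping we know from (\ref{kick}) that $a\ne0$ either for the step itself or after an arbitrarily small kick to one pendulum.

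Finally, estimate (\ref{main}) says nothing about the far wake, so it does not address the instability reported in the conservative limit in \cite{ND}. We do not expect the exponent $1/17$ to be optimal.

\end{document}
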